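\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\crosssection}[2]{%
\foreach \sg in {1,-1}{
\begin{scope}[xscale=\sg]
\filldraw[fill=lightgray]
plot[domain=1:2] (\x,{(\x-1+#1)*(\x-1+#1)/#1-#1/4}) --
plot[domain=2:1] (\x,{#2/4-(\x-1+#2)*(\x-1+#2)/#2}) -- cycle;
\end{scope}}
\draw[dashed] (0,-4.5)--(0,4.5);}

\title{One construction for bodies of zero resistance,\\
trackless bodies and invisible bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Aleksenko and Plakhov proved that a body in a parallel flow of elastically reflected particles can have zero resistance and yet leave a trace, can leave no trace and yet be visible, and can be invisible. We prove all three statements by following one trajectory in an explicit family of solid tori, without gluing, doubling or cutting bodies. The invisible body uses three reflections, which is the least possible number.
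\end{abstract}

\section{Introduction}

Let a uniform parallel stream of point particles with velocity $v_0$ meet a fixed body. The particles ignore one another and bounce off the body as light does off a mirror. The body has \emph{zero resistance} if almost all particles regain the velocity $v_0$. It \emph{leaves no trace} if, moreover, the outgoing stream has the same uniform density as the incoming one. It is \emph{invisible} if almost every particle departs along the line on which it arrived.

Aleksenko and Plakhov \cite{AP} introduced these notions and showed that \emph{all three are realized, and no two of them coincide}. Their proof uses a different three-dimensional construction for each notion, and two of their bodies are assembled from several parts.

Here \emph{a single formula gives all three bodies}. We take a thick vertical tube whose two ends have parabolic profiles. A particle that hits the upper end is sent to the focus of its profile, and the outcome depends on where we place this focus: off the axis inside the channel, on the axis, or on the opposite wall. These positions give, in turn, a zero resistance body with a trace, a visible body with no trace, and an invisible body. A tube has connected interior, so there is nothing to assemble. The only geometric tool is the focal property of the parabola.

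Section 2 fixes the terminology. Section 3 describes earlier constructions and what we borrow from them. Section 4 contains the proof, followed by two consequences concerning inscribed bodies and the number of reflections.

\section{Notation and definitions}

By a \emph{body} we mean a bounded connected subset of $\R^3$ whose boundary is piecewise smooth. Write points of $\R^3$ as $(x,z)$ with $x\in\R^2$, $z\in\R$, and choose the axes so that $v_0=(0,0,-1)$. The \emph{particle $x$} is the billiard particle that arrives with velocity $v_0$ along the line $\{x\}\times\R$. If it makes finitely many reflections, all at regular boundary points, and departs with velocity $v_0$, we denote its line of departure by $\{T(x)\}\times\R$. In the notation of \cite{AP}, $T(x)=\tilde x^+_{\B}(x,v_0)$, and the definition given there reads as follows.

\medskip\noindent
{\bf Definition.} In the direction $v_0$, a body

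{\bf D$_1$.} \emph{has zero resistance} if $T$ is defined almost everywhere in $\R^2$;

{\bf D$_2$.} \emph{leaves no trace} if D$_1$ holds and $T$ preserves Lebesgue measure;

{\bf D$_3$.} \emph{is invisible} if $T(x)=x$ for almost all $x$.

\medskip
We recall the \emph{focal property}. In a plane with coordinates $(y,z)$, the parabola $z=y^2/a-a/4$, where $a>0$, has its focus at the origin. A particle falling vertically onto it is reflected toward the focus, and a particle coming from the focus is reflected vertically. Indeed, the normal at the point $a(q,\,q^2-\frac14)$ is $(-2q,1)$, so the reflection takes $(0,-1)$ to $-\frac{4}{1+4q^2}(q,\,q^2-\frac14)$. The second assertion follows by reversing time.

\section{Earlier constructions of zero resistance bodies}

The subject grew out of Newton's problem of least resistance, for which see \cite[Section 3]{AP}. We list only the constructions closest to ours.

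\medskip
1. The proof in \cite{AP} starts from a pair of triangles that exchange two plane beams. Rotating the pair gives a body of zero resistance, whose trace is found by comparing densities in thin cylindrical layers. Translating the pair gives a disconnected trackless set, and four copies of it are glued into a body. An invisible body is made by stacking two copies of the first body. Its interior is disconnected, which is repaired by separating the copies, cutting them into sectors and shifting half of the sectors. (The trackless body of \cite{AP} is also simply connected. This is not part of the theorem, and our bodies are not simply connected.)

\medskip
2. Plakhov and Roshchina \cite[Section 2]{PR1} use a disconnected plane figure of zero resistance bounded by two equal confocal parabolas. It is the axial section of our body $\B(1,1)$. Narrowing a beam by two unequal confocal parabolas is the classical principle of Mersenne's telescope, and it is applied to invisibility in \cite{PR2}. That paper also reproduces from Wikipedia an invisible system of two parabolic mirrors and a thin flat one \cite[Fig.~3(a)]{PR2}.

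\medskip
3. Aleksenko \cite{A} constructs a body of revolution with connected interior that is invisible \emph{from a point}. A ray is reflected by an elliptic arc, then at a focus lying on a flat side of the opposite half of the axial section, and then by a hyperbolic arc. The idea of using the opposite wall as a mirror is thus found in \cite{A}, and our body $\B(2,2)$ is the counterpart of that body for a source at infinity. The argument in \cite{A} rests on an angle bisector property of confocal conics. For a parallel flow, mirror symmetry is enough.

\medskip
The optical devices used below are therefore known. What we add is a family of solid bodies in which they become cases of one calculation, and which proves the whole theorem of \cite{AP} without the assembly steps of item 1.

\section{The three bodies}

\begin{theorem}[Aleksenko and Plakhov]\label{main}
For any direction $v_0$, each of the following is satisfied by some body:
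{\rm (a)} {\rm D$_1$} but not {\rm D$_2$};
{\rm (b)} {\rm D$_2$} but not {\rm D$_3$};
{\rm (c)} {\rm D$_3$}.
The bodies can be chosen with connected interior.
\end{theorem}

\begin{proof}
For $a>0$ put $f_a(s)=(s-1+a)^2/a-a/4$. This function is positive for $s\ge1$, and its graph is a parabola with focus $F=(1-a,\,0)$. For $0<b\le a\le2$ let
\[
\B(a,b)=\bigl\{(x,z):\ 1\le|x|\le2,\ \ -f_b(|x|)\le z\le f_a(|x|)\bigr\}.
\]
This is a solid torus bounded by four smooth surfaces, so it is a body with connected interior (Fig.~\ref{fig}).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.6]
\begin{scope}
\crosssection{1.5}{0.5}
\draw[red,thick,->] (1.6,4.8)--(1.6,2.565)--(-1.2,-0.855)--(-1.2,-4.8);
\fill (-0.5,0) circle (2.5pt) node[above] {\small $F$};
\node[left] at (1.6,2.8) {\small $P$};
\node[right] at (-1.25,-1.2) {\small $Q$};
\node at (0,-5.7) {(a) $\B(\frac32,\frac12)$};
\end{scope}
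\begin{scope}[xshift=7cm]
\crosssection{1}{1}
\draw[red,thick,->] (1.6,4.8)--(1.6,2.31)--(-1.6,-2.31)--(-1.6,-4.8);
\fill (0,0) circle (2.5pt) node[above left] {\small $F$};
\node[left] at (1.6,2.6) {\small $P$};
\node[right] at (-1.6,-2.6) {\small $Q$};
\node at (0,-5.7) {(b) $\B(1,1)$};
\end{scope}
\begin{scope}[xshift=14cm]
\crosssection{2}{2}
\draw[red,thick,->] (1.6,4.8)--(1.6,2.88)--(-1,0)--(1.6,-2.88)--(1.6,-4.8);
\fill (-1,0) circle (2.5pt) node[left] {\small $F$};
\node[left] at (1.6,3.1) {\small $P$};
\node[left] at (1.6,-3.1) {\small $P'$};
\node at (0,-5.7) {(c) $\B(2,2)$};
\end{scope}
\end{tikzpicture}
\caption{Axial sections of the three bodies, each with one trajectory.}
\label{fig}
\end{figure}

Particles with $|x|<1$ or $|x|>2$ miss the body, so $T(x)=x$ for them. The circles $|x|=1$ and $|x|=2$ have measure zero. Any other particle has the form $x=(1+au)e$ with $|e|=1$ and $0<au<1$. By rotational symmetry it stays in the plane of points $(se,z)$, where we use the coordinates $(s,z)$. The body meets this plane in a right piece, lying in $s\ge1$, and a left piece, lying in $s\le-1$.

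The particle first hits the top of the right piece, at the point
\[
P=\bigl(1+au,\ f_a(1+au)\bigr)=F+aw,
\qquad w=\bigl(1+u,\ (1+u)^2-\tfrac14\bigr),
\]
and is reflected toward $F$. The open segment $PF$ misses the right piece because, by convexity, it lies above the parabola. It misses the left piece because it lies in $s>-1$. So the particle reaches $F$, moving in the direction $-w$.

Suppose first that $a+b=2$. Then $F=(b-1,\,0)$ lies strictly between the two pieces. It is also the focus of the parabola $z=-f_b(-s)$, which bounds the left piece from below. The particle continues toward
\[
Q=F-bw=\bigl(-1-bu,\ -f_b(1+bu)\bigr),
\]
which lies on the bottom of the left piece since $0<bu\le au<1$. The open segment $FQ$ is again unobstructed, as it lies below this parabola and in $s<1$. By the focal property, the particle leaves $Q$ vertically downward, and it does not meet the body again. Thus D$_1$ holds, and
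\[
T\bigl((1+au)e\bigr)=-(1+bu)e.
\]

(a) Take $a=\frac32$, $b=\frac12$. Then $T$ maps the ring $1<|x|<2$ into the ring $1<|x|<\frac43$. No particle departs through the ring $\frac43<|x|<2$, so D$_2$ fails.

(b) Take $a=b=1$. Then $T(x)=-x$ on the ring $1<|x|<2$, and $T(x)=x$ almost everywhere else. So D$_2$ holds and D$_3$ fails.

(c) Now take $a=b=2$. Then $F=(-1,0)$ is the midpoint of the inner vertical side of the left piece. This side reflects the particle toward $P'$, the mirror image of $P$ in the line $z=0$. Since the body is symmetric under $z\mapsto-z$, the rest of the trajectory is the mirror image of its first part, traversed backward. Hence the particle departs downward along its original line, and D$_3$ holds.
\end{proof}

The same body gives the second theorem of \cite{AP}, which is proved there by unfolding trajectories with many reflections. A body is said to be \emph{inscribed} in $\Omega\times[0,h]$ if it lies in this cylinder and contains one of its horizontal sections.

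\begin{theorem}\label{ring}
Let $0<\rho<1$ and $\Omega=\{x:\rho\le|x|\le1\}$. If $h\ge2+1/\rho$, then some body inscribed in $\Omega\times[0,h]$ is invisible in the direction $v_0$.
\end{theorem}

\begin{proof}
The outer radius of the tube played no role in case (c), so we may replace it by $1/\rho$. Since $f_2(s)=s+s^2/2$, scaling by $\rho$ then gives the invisible body
\[
\bigl\{(x,z):\ \rho\le|x|\le1,\ \ |z|\le|x|+|x|^2/(2\rho)\bigr\}.
\]
It contains $\Omega\times\{0\}$ and has height $2+1/\rho$. Translate it upward by $h/2$.
\end{proof}

We end with the number of reflections needed for invisibility.

\begin{proposition}
If a body with nonempty interior is invisible in the direction $v_0$, then some particle makes at least three reflections. The number three cannot be increased.
\end{proposition}

\begin{proof}
The vertical lines meeting the interior form a set of positive measure, so some particle arrives and departs along such a line $\ell$. Its velocity must change, hence it changes at least twice, and the first and last changes occur on $\ell$. If there were only two changes, the path between them would lie on $\ell$, so the first would turn $v_0$ into $-v_0$. The particle would then retrace its incoming path and escape upward, a contradiction. On the other hand, every particle with $1<|x|<2$ is reflected by $\B(2,2)$ exactly three times, at $P$, $F$ and $P'$.
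\end{proof}

\noindent{\bf Remark.}
Proposition 2(b) in the arXiv version of \cite{AP} asserts that four reflections are necessary, and $\B(2,2)$ is a counterexample. The parity argument given there counts the reversals of orientation of a thin beam at reflections. It omits those at focal points of the beam, such as $F$.

\end{document}
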